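\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ct}{ct}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A short proof of the Lucas congruences for sporadic Ap\'ery-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015, Malik and Straub proved that the fifteen sporadic Ap\'ery-like
sequences satisfy Lucas congruences. We give an elementary proof, about a page
long, which is the same for every sequence and every prime. An induction going
back to Z.-H.~Sun reduces the claim to $A(pm)\equiv A(m)$ modulo $p$, and this
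can be read off from the usual binomial sums term by term.

In addition, we express the sequence $(\eta)$, so far the hardest case, as
the constant terms of the powers of a Laurent polynomial whose Newton polytope
has a single interior integral point. This answers a question of Straub and
settles the last open case of the Dwork congruences for the sporadic
sequences.
\end{abstract}

\section{Introduction}

The numbers
\begin{equation*}
  A(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}{k}^2
\end{equation*}
owe their fame to R.~Ap\'ery's proof \cite{apery} that $\zeta(3)$ is
irrational. Modulo a prime $p$ they can be computed one digit at a time: if
$n=n_0+n_1p+\cdots+n_rp^r$ with $0\leq n_i<p$, then I.~Gessel \cite{gessel}
established the \emph{Lucas congruences}
\begin{equation}
  A(n)\equiv A(n_0)A(n_1)\cdots A(n_r)\pmod p. \label{eq:lucas}
\end{equation}
Ap\'ery's sequence is one of fifteen sporadic sequences, which we recall in
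Section~\ref{sec:review}. A.~Malik and A.~Straub \cite[Theorem~3.1]{ms} proved
\eqref{eq:lucas} for all of them, and asked for a uniform argument, perhaps
based on the defining recurrences. Section~\ref{sec:lucas} contains such an
argument in full. It consists of the two steps
\begin{equation}
  A(pm+j)\equiv A(pm)A(j)\equiv A(m)A(j)\pmod p,\qquad 0\leq j<p.
  \label{eq:steps}
\end{equation}
The first uses only the shape of the recurrence, and the second only the shape
of the binomial sum.

Three approaches to the theorem appear in the literature. The original proof
works with the binomial sums at a general index $pm+j$, and so has to control
carries in base $p$. It extends a method of R.~McIntosh \cite{mcintosh} to
thirteen of the sequences, and needs long separate arguments for $s_{18}$ and
$(\eta)$. O.~Gorodetsky \cite{gorodetsky}, aided by a computer search, wrote
each sequence as $\ct\Lambda^n$, the constant term of the $n$th power of a
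Laurent polynomial $\Lambda$. An examination of the Newton polytopes then
gives \eqref{eq:lucas} in fourteen cases, but not for $(\eta)$. Finally,
F.~Beukers, W.-L.~Tsai and D.~Ye \cite{bty} obtain Lucas congruences from
modular parametrizations, using Eisenstein series and Atkin--Lehner
involutions, with separate constructions for $p=2$ and $p=3$. The proof by
\eqref{eq:steps} needs no auxiliary representation and has no exceptional
sequence or prime. It also meets no carries, because the sums are only
evaluated at multiples of $p$.

The work closest to ours is that of Z.-H.~Sun \cite[Theorem~3.2 and
Corollary~3.2]{sun}, to whom the first step in \eqref{eq:steps} is due. He
proves it for odd $p$ and for a class of recurrences that contains twelve of
the fifteen, and he deduces \eqref{eq:lucas} under the hypothesis that
$A(pm)\equiv A(m)$. He does not go on to verify this hypothesis for the
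sporadic sequences. It is known for them as a consequence of Gorodetsky's
representations and, for odd $p$, of the supercongruences in
\cite[Theorem~1.1]{straub-gl}. Our contribution in Section~\ref{sec:lucas} is
to observe that Sun's induction also covers $p=2$ and the three remaining
sequences, and that a few lines replace these deeper inputs. We have not found
the resulting proof in the literature. In particular, \cite{straub-gl} and
\cite{pineda}, which follow \cite{gessel} in using the recurrences modulo
higher powers of $p$, both take the theorem of Malik and Straub as an input.

Section~\ref{sec:eta} is independent of this proof and goes further in the
case of $(\eta)$. Malik and Straub observed numerically that all sporadic
sequences satisfy the \emph{Dwork congruences}
\begin{equation}
  A(p^rm+n)A(\lfloor n/p\rfloor)\equiv
  A(p^{r-1}m+\lfloor n/p\rfloor)A(n)\pmod{p^r} \label{eq:dwork}
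\end{equation}
for all primes $p$ and all $m,n\geq0$, $r\geq1$. Gorodetsky proved this except
for $(\eta)$, where no Laurent polynomial with a suitable Newton polytope was
known. Straub \cite[Section~2]{straub-partial} recently asked whether one
exists. We construct one in Theorem~\ref{thm:eta}.

\section{Review of the sporadic sequences}\label{sec:review}

The sporadic sequences are certain integer solutions, with $u_{-1}=0$ and
$u_0=1$, of the recurrences
\begin{align}
  (n+1)^2u_{n+1}&=(an^2+an+b)u_n-cn^2u_{n-1}, \label{eq:rec2}\\
  (n+1)^3u_{n+1}&=(2n+1)(an^2+an+b)u_n-n(cn^2+d)u_{n-1}, \label{eq:rec3}
\end{align}
where $n\geq0$. The six in Table~\ref{tbl:2} come from a search by D.~Zagier
\cite{zagier}. The nine in Table~\ref{tbl:3} come from searches by G.~Almkvist
and W.~Zudilin \cite{az}, for $d=0$, and by S.~Cooper \cite{cooper}.

The tables give the standard binomial sums for these solutions
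\cite{zagier,asz,cooper}. They are the data in terms of which the theorem is
stated in \cite{ms}, and we use nothing else about the sequences. Our only
change is to write the factor $\binom{n}{3k}\frac{(3k)!}{k!^3}$ in (f) and
$(\delta)$ as $\binom nk\binom{n-k}{k}\binom{n-2k}{k}$; both expressions equal
$n!/(k!^3(n-3k)!)$. The formulas are valid for $n\geq1$. The index $k$ runs
from $0$ to $n$, unless a smaller bound is shown, and $l$ runs from $0$ to
$k$.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
  \hline
  label & $(a,b,c)$ & $A(n)$\\ \hline
  (a) & $(7,2,-8)$ & $\sum_k\binom nk^3$\\ \hline
  (b) & $(11,3,-1)$ & $\sum_k\binom nk^2\binom{n+k}{n}$\\ \hline
  (c) & $(10,3,9)$ & $\sum_k\binom nk^2\binom{2k}{k}$\\ \hline
  (d) & $(12,4,32)$ & $\sum_k\binom nk\binom{2k}{k}\binom{2n-2k}{n-k}$\\ \hline
  (f) & $(9,3,27)$ &
    $\sum_{k\leq n/3}(-1)^k3^{n-3k}\binom nk\binom{n-k}{k}\binom{n-2k}{k}$\\ \hline
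  (g) & $(17,6,72)$ & $\sum_{k,l}(-1)^k8^{n-k}\binom nk\binom kl^3$\\ \hline
\end{tabular}
\caption{Sporadic sequences satisfying \eqref{eq:rec2}}\label{tbl:2}
\end{table}

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.7}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|l|l|}
  \hline
  label & $(a,b,c,d)$ & $A(n)$\\ \hline
  $(\delta)$ & $(7,3,81,0)$ &
    $\sum_{k\leq n/3}(-1)^k3^{n-3k}\binom nk\binom{n-k}{k}\binom{n-2k}{k}\binom{n+k}{n}$\\ \hline
  $(\eta)$ & $(11,5,125,0)$ &
    $\sum_{k\leq n/5}(-1)^k\binom nk^3\bigl[\binom{4n-5k-1}{3n}+\binom{4n-5k}{3n}\bigr]$\\ \hline
  $(\alpha)$ & $(10,4,64,0)$ & $\sum_k\binom nk^2\binom{2k}{k}\binom{2n-2k}{n-k}$\\ \hline
  $(\epsilon)$ & $(12,4,16,0)$ & $\sum_k\binom nk^2\binom{2k}{n}^2$\\ \hline
  $(\zeta)$ & $(9,3,-27,0)$ & $\sum_{k,l}\binom nk^2\binom nl\binom kl\binom{k+l}{n}$\\ \hline
  $(\gamma)$ & $(17,5,1,0)$ & $\sum_k\binom nk^2\binom{n+k}{n}^2$\\ \hline
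  $s_7$ & $(13,4,-27,3)$ & $\sum_k\binom nk^2\binom{n+k}{k}\binom{2k}{n}$\\ \hline
  $s_{10}$ & $(6,2,-64,4)$ & $\sum_k\binom nk^4$\\ \hline
  $s_{18}$ & $(14,6,192,-12)$ &
    $\sum_{k\leq n/3}(-1)^k\binom nk\binom{2k}{k}\binom{2n-2k}{n-k}
     \bigl[\binom{2n-3k-1}{n}+\binom{2n-3k}{n}\bigr]$\\ \hline
\end{tabular}
\caption{Sporadic sequences satisfying \eqref{eq:rec3}}\label{tbl:3}
\end{table}

\section{Lucas congruences}\label{sec:lucas}

Throughout this section, $p$ is any prime and all congruences are modulo $p$.
Let $x,y\geq0$ and $0\leq i,j<p$ be integers. Comparing coefficients in
$(1+t)^{px+i}\equiv(1+t^p)^x(1+t)^i$ gives Lucas' congruence
$\binom{px+i}{py+j}\equiv\binom xy\binom ij$. We need only the special cases
\begin{equation}
  \binom{px}{k}\equiv0\qquad\text{if }p\nmid k \label{eq:vanish}
\end{equation}
and, together with Fermat's little theorem for an integer $g$,
\begin{equation}
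  \binom{px}{py}\equiv\binom xy,\qquad
  \binom{px-1}{py}\equiv\binom{x-1}{y},\qquad
  g^{px}\equiv g^x. \label{eq:scale}
\end{equation}
In the middle congruence, $x\geq1$ and $px-1=p(x-1)+(p-1)$.

\begin{theorem}[Malik--Straub]\label{thm:lucas}
  Let $A(n)$ be any of the fifteen sequences in Tables~\ref{tbl:2}
  and~\ref{tbl:3}. Then \eqref{eq:lucas} holds for all primes $p$ and all
  $n\geq0$.
\end{theorem}

We fix such a sequence. The first lemma says that, modulo $p$, its recurrence
starts afresh at each multiple of $p$. The induction is that of
\cite[Theorem~3.2]{sun}.

\begin{lemma}\label{lem:restart}
  We have $A(pm+j)\equiv A(pm)A(j)$ for $m\geq0$ and $0\leq j<p$.
\end{lemma}

\begin{proof}
  Both \eqref{eq:rec2} and \eqref{eq:rec3} have the form
  \begin{equation*}
    (n+1)^eA(n+1)=U(n)A(n)-nV(n)A(n-1)
  \end{equation*}
  with polynomials $U,V\in\mathbb Z[n]$. Consider the integers
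  $D(j)=A(pm+j)-A(pm)A(j)$. The recurrences at $n=pm+j$ and at $n=j$ have
  congruent coefficients, so that
  \begin{equation*}
    (j+1)^eD(j+1)\equiv U(j)D(j)-jV(j)D(j-1)\qquad(j\geq0).
  \end{equation*}
  Now $D(0)=0$, the last term vanishes for $j=0$, and $j+1$ is invertible
  modulo $p$ for $0\leq j\leq p-2$. Hence $D(1),\ldots,D(p-1)$ are, in turn,
  congruent to~$0$.
\end{proof}

The second lemma is proved by separating the indices divisible by $p$ from the
others. This is the customary first move in proofs of supercongruences, as in
\cite{gessel,oss}. Modulo $p$, nothing more is required.

\begin{lemma}\label{lem:scale}
  We have $A(pm)\equiv A(m)$ for $m\geq0$.
\end{lemma}

\begin{proof}
  We may assume that $m\geq1$. Let $F(n,k,l)$ be the summand given in the
  tables, where $l$ is to be ignored for single sums.

  Every summand has the factor $\binom nk$, and those of the two double sums
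  also have the factor $\binom kl$. By \eqref{eq:vanish}, only the terms
  $F(pm,pk,pl)$ therefore contribute to $A(pm)$ modulo $p$. Here $(k,l)$ runs
  exactly over the range of summation for $A(m)$, since the ranges are defined
  by homogeneous linear inequalities.

  Moreover, every summand is built by addition and multiplication from
  expressions
  \begin{equation*}
    \binom xy,\qquad\binom{x-1}{y},\qquad g^x,
  \end{equation*}
  where $g\in\{-1,3,8\}$, and $x,y$ are homogeneous linear forms in $n,k,l$
  that take nonnegative integer values on the range of summation. The second
  type occurs only with $x=4n-5k$ in $(\eta)$ and $x=2n-3k$ in $s_{18}$, and
  there $x\geq n\geq1$. Thus \eqref{eq:scale} gives
  $F(pm,pk,pl)\equiv F(m,k,l)$, and summing proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lucas}]
  Write $n=pm+n_0$ with $0\leq n_0<p$. By Lemmas~\ref{lem:restart}
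  and~\ref{lem:scale}, $A(n)\equiv A(pm)A(n_0)\equiv A(m)A(n_0)$. Induction on
  the number of digits of $n$ yields \eqref{eq:lucas}.
\end{proof}

\begin{example}
  For the sequence $(\eta)$ and $m\geq1$, all the work with binomial
  coefficients amounts to
  \begin{align*}
    A(pm)&\equiv\sum_{k\leq m/5}(-1)^{pk}\binom{pm}{pk}^3
      \left[\binom{p(4m-5k)-1}{3pm}+\binom{p(4m-5k)}{3pm}\right]\\
    &\equiv\sum_{k\leq m/5}(-1)^{k}\binom{m}{k}^3
      \left[\binom{4m-5k-1}{3m}+\binom{4m-5k}{3m}\right]=A(m).
  \end{align*}
\end{example}

\begin{remark}\label{rk:needed}
  Some input beyond integrality and the shape of the recurrence is
  unavoidable. Indeed, $u_n=2n+1$ solves \eqref{eq:rec2} with
  $(a,b,c)=(2,3,1)$, but $u_p\not\equiv u_1$ for every odd prime $p$.
\end{remark}

\section{Dwork congruences for the remaining sequence}\label{sec:eta}

K.~Samol and D.~van Straten \cite{svs} (see also \cite{mv}) proved the
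following. If $\Lambda$ is a Laurent polynomial with integer coefficients, and
the origin is the only interior integral point of its Newton polytope, then
the sequence $\ct\Lambda^n$ satisfies \eqref{eq:dwork}. We obtain such a
polynomial for $(\eta)$ from the known polynomial \cite{mv}
\begin{equation*}
  f=\frac{(1+x)(1+y)(1+x+y)}{xy}
\end{equation*}
for sequence (b). That $\ct f^n=\sum_k\binom nk^2\binom{n+k}{n}$ is seen by
expanding $(1+x+y)^n=\sum_k\binom nk(1+x)^ky^{n-k}$.

\begin{theorem}\label{thm:eta}
  The $n$th term of the sequence $(\eta)$ is $\ct\Lambda^n$, where
  \begin{equation*}
    \Lambda(x,y,z)=z+11-2f+\frac{f^2-11f-1}{z}.
  \end{equation*}
  The origin is the only interior integral point of the Newton polytope of
  $\Lambda$.
\end{theorem}

The proof uses a passage from \eqref{eq:rec2} to \eqref{eq:rec3}. The
correspondence of parameters in the next lemma is due to Almkvist, van Straten
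and Zudilin \cite{asz}, who express it as a Clausen-type identity for
generating functions. We need it in the form of a Legendre transform. For
$(a,b,c)=(17,6,72)$, this form is the identity of A.~Schmidt \cite{schmidt}
and V.~Strehl \cite{strehl} linking the sequences (a) and $(\gamma)$.

\begin{lemma}\label{lem:legendre}
  Let $u_n$ solve \eqref{eq:rec2} with $u_0=1$ and $\Delta=a^2-4c\neq0$, and
  let $L$ be the linear functional on polynomials in $X$ with $L(X^n)=u_n$.
  Put
  \begin{equation*}
    q=X^2-aX+c,\qquad T_n(X)=\ct_z\left(z+a-2X+\frac qz\right)^n.
  \end{equation*}
  Then $L(T_n)$ is the solution of \eqref{eq:rec3} with parameters
  $(a,a-2b,\Delta,0)$ and initial value $1$.
\end{lemma}

\begin{proof}
  The operator $Mh=(Xqh')'+(X-b)h$ satisfies
  \begin{equation*}
    MX^n=(n+1)^2X^{n+1}-(an^2+an+b)X^n+cn^2X^{n-1}.
  \end{equation*}
  Hence \eqref{eq:rec2} says that $L(Mh)=0$ for every polynomial $h$.

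  Since $(a-2X)^2-4q=\Delta$, we have
  $\sum_nT_nt^n=(1-2(a-2X)t+\Delta t^2)^{-1/2}$. In other words,
  $T_n=\Delta^{n/2}P_n((a-2X)/\sqrt\Delta)$, where $P_n$ is the Legendre
  polynomial. The differential equation, three-term recurrence and derivative
  formula for $P_n$ \cite[Section~4.7]{szego} become, with $T_{-1}=0$,
  \begin{align*}
    (qT_n')'&=n(n+1)T_n,\\
    (2n+1)(a-2X)T_n&=(n+1)T_{n+1}+n\Delta T_{n-1},\\
    -2(2n+1)qT_n'&=n(n+1)(T_{n+1}-\Delta T_{n-1}).
  \end{align*}
  The first of these gives $MT_n=(n^2+n+1)XT_n+qT_n'-bT_n$. Eliminating $XT_n$
  and $qT_n'$ with the other two, we find
  \begin{multline*}
    -2(2n+1)MT_n=(n+1)^3T_{n+1}\\
    -(2n+1)(an^2+an+a-2b)T_n+\Delta n^3T_{n-1}.
  \end{multline*}
  It remains to apply $L$ and to note that $L(T_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
  Take $(a,b,c)=(11,3,-1)$ in Lemma~\ref{lem:legendre}. Then $L(h)=\ct h(f)$,
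  and so $L(T_n)=\ct\Lambda^n$. The new parameters are $(11,5,125,0)$, which
  are those of $(\eta)$.

  All exponents in $f$ lie in $\{-1,0,1\}$. The Newton polytope of $\Lambda$
  is therefore contained in the pyramid
  \begin{equation*}
    \{(i,j,k)\in\mathbb R^3:\ |i|\leq1-k,\ |j|\leq1-k,\ k\geq-1\}.
  \end{equation*}
  An interior integral point of this pyramid has $-1<k<1$, hence $k=0$ and
  $i=j=0$. Conversely, $\Lambda$ contains the monomials $z$, $x^2/z$, $y^2/z$
  and $1/(x^2y^2z)$. Their exponent vectors span $\mathbb R^3$, and their sum
  with the positive weights $3,1,1,1$ is zero. So the origin is an interior
  point of the Newton polytope.
\end{proof}

\begin{example}
  Sequence (b) begins $1,3,19$. Thus $\ct\Lambda=11-2\cdot3=5$ and
  $\ct\Lambda^2=\ct(6f^2-66f+119)=35$, in agreement with Table~\ref{tbl:3}.
\end{example}

\begin{corollary}\label{cor:dwork}
  All fifteen sporadic sequences satisfy the Dwork congruences
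  \eqref{eq:dwork}.
\end{corollary}

\begin{proof}
  For $(\eta)$, combine Theorem~\ref{thm:eta} with the result of Samol and van
  Straten. The other fourteen cases are \cite[Corollary~2.4]{gorodetsky}.
\end{proof}

\section{Conclusion and open questions}

Lemma~\ref{lem:restart} holds for every integer solution of \eqref{eq:rec2} or
\eqref{eq:rec3} with integer parameters and $u_0=1$. For any sporadic sequence
yet to be found, the Lucas congruences will thus be equivalent to
$A(pm)\equiv A(m)$ modulo $p$. The counterexample in Remark~\ref{rk:needed} is
degenerate, in that $a^2=4c$. For solutions of \eqref{eq:rec2} with
$c(a^2-4c)\neq0$, does integrality alone force this congruence?

Unlike Theorem~\ref{thm:lucas}, Corollary~\ref{cor:dwork} still depends on
finding a suitable Laurent polynomial for each sequence. We do not know
whether the recurrences can be used to reduce \eqref{eq:dwork} to the
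congruences $A(p^rm)\equiv A(p^{r-1}m)$ modulo $p^r$, as they can when $r=1$.

\begin{thebibliography}{99}

\bibitem{asz} G.~Almkvist, D.~van Straten and W.~Zudilin, Generalizations of
Clausen's formula and algebraic transformations of Calabi--Yau differential
equations, \emph{Proc. Edinb. Math. Soc.} 54 (2011), 273--295.

\bibitem{az} G.~Almkvist and W.~Zudilin, Differential equations, mirror maps
and zeta values, in \emph{Mirror Symmetry V}, AMS/IP Stud. Adv. Math. 38
(2006), 481--515.

\bibitem{apery} R.~Ap\'ery, Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$,
\emph{Ast\'erisque} 61 (1979), 11--13.

\bibitem{bty} F.~Beukers, W.-L.~Tsai and D.~Ye, Lucas congruences using
modular forms, arXiv:2408.16616.

\bibitem{cooper} S.~Cooper, Sporadic sequences, modular forms and new series
for $1/\pi$, \emph{Ramanujan J.} 29 (2012), 163--183.

\bibitem{gessel} I.~Gessel, Some congruences for Ap\'ery numbers,
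\emph{J. Number Theory} 14 (1982), 362--368.

\bibitem{gorodetsky} O.~Gorodetsky, New representations for all sporadic
Ap\'ery-like sequences, with applications to congruences, \emph{Exp. Math.} 32
(2023), 641--656; arXiv:2102.11839.

\bibitem{ms} A.~Malik and A.~Straub, Divisibility properties of sporadic
Ap\'ery-like numbers, \emph{Res. Number Theory} 2 (2016); arXiv:1508.00297.

\bibitem{mcintosh} R.~J.~McIntosh, A generalization of a congruential property
of Lucas, \emph{Amer. Math. Monthly} 99 (1992), 231--238.

\bibitem{mv} A.~Mellit and M.~Vlasenko, Dwork's congruences for the constant
terms of powers of a Laurent polynomial, \emph{Int. J. Number Theory} 12
(2016), 313--321.

\bibitem{oss} R.~Osburn, B.~Sahu and A.~Straub, Supercongruences for sporadic
sequences, \emph{Proc. Edinb. Math. Soc.} 59 (2016), 503--518.

\bibitem{pineda} S.~Pineda Montoya, Higher Gessel--Lucas congruences and
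logarithmic columns for the fifteen sporadic Ap\'ery-like sequences,
arXiv:2612.16252.

\bibitem{svs} K.~Samol and D.~van Straten, Dwork congruences and reflexive
polytopes, \emph{Ann. Math. Qu\'ebec} 39 (2015), 185--203.

\bibitem{schmidt} A.~L.~Schmidt, Legendre transforms and Ap\'ery's sequences,
\emph{J. Austral. Math. Soc. Ser. A} 58 (1995), 358--375.

\bibitem{straub-gl} A.~Straub, Gessel--Lucas congruences for sporadic
sequences, arXiv:2301.12248.

\bibitem{straub-partial} A.~Straub, Partial Lucas-type congruences,
arXiv:2511.01174.

\bibitem{strehl} V.~Strehl, Binomial identities---combinatorial and
algorithmic aspects, \emph{Discrete Math.} 136 (1994), 309--346.

\bibitem{sun} Z.-H.~Sun, Congruences involving binomial coefficients and
Ap\'ery-like numbers, \emph{Publ. Math. Debrecen} 96 (2020), 315--346;
arXiv:1803.10051.

\bibitem{szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer.
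Math. Soc., Providence, RI, 1975.

\bibitem{zagier} D.~Zagier, Integral solutions of Ap\'ery-like recurrence
equations, in \emph{Groups and Symmetries}, CRM Proc. Lecture Notes 47 (2009),
349--366.

\end{thebibliography}

\end{document}
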